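\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\rt}{\rtimes}
\newcommand{\ti}{\times}
\newcommand{\pa}{\partial}

\title[Quintic threefolds in positive characteristic]{Automorphism groups of smooth quintic threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

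\begin{document}
\begin{abstract}
We determine the finite groups which act faithfully on a smooth quintic threefold in every odd characteristic, and give equations for the maximal ones. There are $15$ maximal groups in characteristic $3$ and $21$ in characteristic $5$. Three of the latter act on no smooth complex quintic threefold. In characteristic $2$ we settle the problem for groups without a nontrivial normal $2$-subgroup.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our ground field $k$ is algebraically closed of characteristic $p>0$.

We ask which finite groups act faithfully on a smooth quintic threefold $X\subset\P^4_k$. Over $\C$, Oguiso and Yu \cite{OY19} found that there are $22$ maximal such groups. Our main result, Theorem \ref{thm:main}, answers the question for every odd $p$, with no tameness assumption. The number of maximal groups is as follows.
$$\begin{array}{c|cccccc}
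p&3&5&13&17&41&\text{other odd }p\\ \hline
\text{maximal groups}&15&21&19&21&21&22
\end{array}$$
The answer cannot be read off from the complex list. In characteristic $3$ the group $C_{85}$ does not act, although its order is prime to $3$. In characteristic $5$ there are three new maximal groups, of orders $1280$, $320$ and $80$. In characteristic $2$ our result, Theorem \ref{thm:two}, is not complete. It leaves open the groups with a nontrivial normal $2$-subgroup.

The classification of \cite{OY19} has been followed, over $\C$, by those for cubic threefolds \cite{WY20}, cubic fourfolds and fivefolds \cite{YYZ24} and quartic threefolds \cite{Zh26}. In positive characteristic the closest work is the classification for cubic surfaces by Dolgachev and Duncan \cite{DD19}, who also decide which actions lift. Liendo and V\'asquez \cite{LV26} compute the groups of the Fermat, Delsarte and Klein hypersurfaces outside explicit sets of primes. Smooth quintic surfaces with an automorphism of order $5$ in characteristic $5$ occur in \cite{Mi84}. Yang, Yu and Zhu \cite[Question 1.3]{YYZ25} ask for the hypersurfaces with the most automorphisms in characteristic $p$; Corollary \ref{cor} gives the largest order for quintic threefolds and odd $p$.

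By \cite{MM63}, $\Aut(X)$ is a finite subgroup of $\PGL(5,k)$. We proceed in three steps:

(i) realize the groups on our lists (Sections \ref{s:ex} and \ref{s:smooth});

(ii) show that a Sylow $p$-subgroup is trivial for $p\ge7$ and has order at most $p$ for $p=3,5$ (Section \ref{s:sylow});

(iii) determine the whole group, by lifting it to characteristic zero (Section \ref{s:lift}) or by restricting the equation to the fixed space of an element of order $p$ (Sections \ref{s:three} and \ref{s:five}).

We use the theorem of \cite{OY19} as an input. Our own arguments need no computer.

\medskip\noindent
{\bf Notations and conventions.} We write $V=k^5$ and $X=\{F=0\}$, and $\Aut(F)\subset\GL(V)$ is the stabilizer of $F$. Thus $\Aut(X)=\Aut(F)/\mu_5(k)$, and $\mu_5(k)=1$ if $p=5$. We write $m\in F$ if the monomial $m$ occurs in $F$. A point $[v]$ is \emph{critical} for a form $f$ if $df_v=0$, and $f$ is \emph{smooth} if it vanishes at no critical point. A smooth quintic form has no critical point if $p\ne5$, by Euler's formula. If $p=5$ it has finitely many, since every projective curve meets $\{f=0\}$.

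The group $D_{2n}$ is dihedral of order $2n$, $O_r(G)$ is the largest normal $r$-subgroup of $G$, and $\omega$ is a primitive cube root of unity. For abstract groups, $\subset$ means ``embeds in''.

\section{Explicit group actions and the main theorem}\label{s:ex}

To \emph{attach a chain of length $r$} to a linear form $z$ is to add $u_1^4z+u_2^4u_1+\dots+u_r^4u_{r-1}$, where the $u_i$ are new variables. For $p$ odd this creates a diagonal symmetry of order $4^r$. Let $T_r$ be $z^5$ with a chain of length $r-1$ attached to $z$, and let $L_r=\sum_{i\in\mathbb Z/r}x_i^4x_{i+1}$. In the following table, sums are taken in disjoint variables.

{\small
$$\begin{array}{rll|rll}
i&G_i&\text{form}&i&G_i&\text{form}\\ \hline
1&C_5^4\rt S_5&5T_1&12&C_{20}\ti(C_{13}\rt C_3)&T_2+L_3\\
2&C_4\ti(C_5\wr S_3)&T_2+3T_1&13&C_5\ti(C_{51}\rt C_4)&L_4+T_1\\
3&C_{20}\wr C_2&2T_2+T_1&14&(C_5\ti S_3)\wr C_2&2L_2+T_1\\
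4&C_{16}\ti(C_5\wr C_2)&T_3+2T_1&15&C_{205}\rt C_5&L_5\\
5&S_3\ti(C_5\wr S_3)&L_2+3T_1&16&C_5\ti S_3\ti(C_{13}\rt C_3)&L_3+L_2\\
6&C_{80}\ti C_4&T_3+T_2&17&C_5\ti((\SL(2,3).C_2)\rt C_2)\\
7&C_{320}&T_4+T_1&18&\SL(2,3)\rt C_4\\
8&C_5\ti C_{20}\ti S_3&T_2+L_2+T_1&19&C_5\ti(C_3\rt Q_8)\\
9&(C_5\wr C_2)\ti(C_{13}\rt C_3)&L_3+2T_1&20&C_5\ti D_{24}\\
10&C_{80}\ti S_3&T_3+L_2&21&C_5\ti S_5\\
11&C_{256}&T_5&22&C_{32}\ti C_2
\end{array}$$}

These are the groups of \cite[Example 2.1]{OY19}, where generating matrices are given. For $i\le16$, $G_i$ is the group of monomial matrices preserving the form, modulo scalars.

\begin{theorem}[{\cite[Theorem 2.2]{OY19}}]\label{thm:OY}
The finite groups acting faithfully on a smooth complex quintic threefold are the subgroups of $G_1,\dots,G_{22}$, and these $22$ are the maximal ones.
\end{theorem}

For $i\ne1,21$ the group $G_i$ is solvable. We denote by $H_i$ a Hall subgroup obtained by omitting the prime $5$. Put $\sigma=x_1^4+x_2^4$ and $\pi=x_1^2x_2^2$. Let $E$ be the group of monomial $2\ti2$ matrices which fix $\pi$ and multiply $\sigma$ by $\pm1$. It has order $32$ and contains $C_8\ti C_2$, $D_8$ and $Q_8$. The Sylow $2$-subgroups of $G_{17}$ and $G_{18}$ are $E$ and $C_4\wr C_2$, respectively. For $m=1,2,3$ define
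$$K_m=\{(t\mapsto\beta t+\gamma,\ \tau)\in{\rm AGL}(1,\F_5)\ti\overline{\F}_5^{\,*}\mid\tau^{(-4)^{4-m}}=\beta^m\}.$$
Thus $K_1=C_5\rt C_{256}$, $K_2=C_5\rt(C_{32}\ti C_2)$ and $K_3=C_5\rt C_{16}$. Finally, put
$$I=\{1,2,3,4,6,7,9,11,12,15,21,22\}.$$

The examples use the following forms, where $c=2+4\omega^2$, $\epsilon=\pm1$, and $\lambda,\nu\in k$ are general unless specified:
\begin{align*}
h_\lambda&=x_3^4x_4+x_4^4x_3+\lambda x_3^2x_4^2x_5+x_5^5,\\
F_\pm&=(x_3\pm x_4)\sigma+c(x_3\mp x_4)\pi+h_\lambda,\\
A_\epsilon&=x_1^4x_2+x_2^4x_1+x_3^4x_2+x_4^4x_1+\lambda(x_2^3+\epsilon x_1^3)x_3x_4,\\
M&=y\sigma+z\pi+y^4z+\nu z^5.
\end{align*}
Unless another action is described, a group acts through the matrices of \cite[Example 2.1]{OY19} reduced modulo $p$. Reduction is injective on groups of order prime to $p$, and on monomial groups whose entries are roots of unity of order prime to $p$.

\begin{example}\label{ex:a}
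Let $p\ne2,5$.

(1) For $i\le16$, $G_i$ acts on the form in the table if $p\nmid|G_i|$, or if $p=3$ and $i\in I$.

(2) For $p\ge7$, $G_{17}$ acts on $F_-$ with $\lambda=0$, and $G_{18}$ acts on $F_+$.

(3) For $p\ge7$, $G_{19}$ acts on $A_{-1}+x_5^5$, and $G_{20}$ acts on $A_1+x_5^5$.

(4) $G_{21}$ acts on $e_5+\lambda e_2e_3+x_6^5$ restricted to $e_1=0$. Here $e_j$ is the $j$-th elementary symmetric polynomial in $x_1,\dots,x_5$.

(5) $C_5\ti E$ acts on $M+u^5$, with $y$ multiplied by the same sign as $\sigma$. The group $G_{22}$ acts on $M+u^4x_1$, multiplying $(u,x_1,x_2,y,z)$ by $(t,t^{-4},\pm t^4,t^{16},1)$ with $t^{32}=1$.

(6) For $p=3$, the subgroup $C_{17}\rt C_4$ of $G_{13}$ acts on $L_4+\lambda x_5(x_1^2x_3^2+x_2^2x_4^2)+x_5^5$.

(7) For $p=3$, $C_8\ti S_3$ acts on $x_1^5+x_2^5+x_3^5+\lambda y^2x_1x_2x_3+y^4(x_1+x_2+x_3)+u^4y$. The factor $S_3$ permutes the $x_i$, and $C_8$ multiplies $(u,y)$ by $(t,t^4)$.
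\end{example}

For $p=5$ let $\Phi$ be the reduction of the integral form $\frac15\big(\sum x_t^5-(\sum x_t)^5\big)$, so that $\pa_t\Phi=x_t^4-(\sum x_s)^4$. With five variables indexed by $t\in\F_5$, it is a form on the space of functions $\F_5\to k$. Let $\Phi_m$ be its restriction to the polynomial functions of degree at most $m$, and let $z$ be the coefficient of $t^m$. The substitution $t\mapsto\beta t+\gamma$ fixes $\Phi_m$ and multiplies $z$ by $\beta^m$.

\begin{example}\label{ex:b}
Let $p=5$.

(8) $H_6$ acts on $y^5+z^5+y^2z^3$ with chains of lengths $2$ and $1$ attached to $y$ and $z$. The group $H_{10}$ acts on $h_1$ with a chain of length $2$ attached to $x_5$.

(9) $H_{12}$ acts on $L_3+y^2x_1x_2x_3+y^5+u^4y$. The group $H_{16}$ acts on $L_3+L_2+x_1\cdots x_5$, and $C_{41}\rt C_5$ acts on $L_5+x_1\cdots x_5$.

(10) $H_{14}$ acts on $L_2(x_1,x_2)+L_2(x_3,x_4)+x_5(x_1^2x_2^2+x_3^2x_4^2)+x_5^5$.

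(11) $H_{17}$ acts on $F_-$, and $H_{18}$ acts on $F_+$.

(12) $H_{13}$ acts on $L_4+x_1\cdots x_5+\nu x_5^5$. The groups $H_{19}$ and $H_{20}$ act on $A_{\mp1}+\pi x_5+\nu x_5^5$, and $S_5$ acts on $\Phi+\nu(\sum x_t)^5$.

(13) $K_m$ acts on $\Phi_m$ with a chain of length $4-m$ attached to $z$. The last variable of the chain is multiplied by $\tau$.

(14) $S_3\ti D_{10}$ acts on $\Phi_2+L_2(u_1,u_2)+zu_1^2u_2^2$, where $D_{10}=\{t\mapsto\pm t+\gamma\}$.

(15) $C_5\ti J$ acts on $x^5-xz^4+a+zb$. Here $C_5$ acts by $x\mapsto x+z$, and $a,b$ are the following ternary forms, invariant under $J$:
$$\begin{array}{lll}
J&a&b\\ \hline
S_4&\Phi(y_1,\dots,y_4)\text{ on }\sum y_i=0&\sum y_i^4\\
E&y\sigma&\pi+y^4\\
C_4\wr C_2&y(x_1^4-x_2^4)&\sigma+y^4\\
D_{12}&L_2+y^2(x_1^3+x_2^3)&\pi+y^4\\
C_3\rt C_4&L_2+y^2(x_1^3-x_2^3)&\pi+y^4
\end{array}$$
In the last four rows $J$ acts monomially on $x_1,x_2$ and multiplies $y$ by fourth roots of unity.
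\end{example}

\begin{theorem}\label{thm:main}
Let $p$ be odd. A finite group acts faithfully on a smooth quintic threefold over $k$ if and only if it is isomorphic to a subgroup of one of the following groups.

(i) For $p\ge7$: the groups $G_i$ whose order is prime to $p$.

(ii) For $p=3$: the twelve groups $G_i$ with $i\in I$, and
$$C_5\ti E,\qquad C_{17}\rt C_4,\qquad C_8\ti S_3.$$

(iii) For $p=5$: the ten groups $H_i$ with $i=6,10,12,13,14,16,17,18,19,20$, and
$$K_1,\quad K_2,\quad K_3,\quad S_5,\quad C_{41}\rt C_5,\quad S_3\ti D_{10},$$
$$C_5\ti S_4,\quad C_5\ti E,\quad C_5\ti(C_4\wr C_2),\quad C_5\ti D_{12},\quad C_5\ti(C_3\rt C_4).$$

For each $p$, no group on the list embeds in another.
\end{theorem}

\begin{corollary}\label{cor}
Let $p$ be odd. The largest order of $\Aut(X)$ is $75000$ if $p\ne5$, and $1280$ if $p=5$. Every group in Theorem \ref{thm:main} acts faithfully on a smooth complex quintic threefold, except $K_1$, $K_2$ and $K_3$, which do not.
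\end{corollary}

Both statements are proved in Section \ref{s:proof}.

\section{Smoothness of the examples}\label{s:smooth}

In this section $p$ is odd.

\begin{lemma}\label{lem:chain}
If the quintic forms $f$ and $f|_{z=0}$ are smooth, then so is $f$ with a chain attached to $z$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $f+u^4z$. At a singular point, $u^3z=0$. If $u=0$, we get a singular point of $f$. If $u\ne0$, then $z=f=0$ and $df=-u^4dz$. Smoothness of $f|_{z=0}$ forces all variables of $f$ to vanish, and then $u=0$.
\end{proof}

For $L_r$ put $m_i=x_i^4x_{i+1}$.

\begin{lemma}\label{lem:loop}
At a critical point of $L_r$, no coordinate vanishes and $m_{i-1}=-4m_i$. Hence $L_r$ is smooth if $p\nmid(-4)^r-1$, and also if $p=5$ and $r=2,3$.
\end{lemma}

\begin{proof}
Use $\pa_iL_r=4x_i^3x_{i+1}+x_{i-1}^4$. For $p=5$ the value at a critical point is $rm_1$.
\end{proof}

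\begin{lemma}\label{lem:fifth}
Let $p=5$. If a quintic form $f$ has no critical point on the hyperplane $y=0$, then $f+\nu y^5$ is smooth for general $\nu$.
\end{lemma}

\begin{proof}
The critical locus does not depend on $\nu$. It misses $y=0$, so it is finite.
\end{proof}

\begin{proposition}\label{pp:smooth}
The forms in Examples \ref{ex:a} and \ref{ex:b} are smooth.
\end{proposition}

\begin{proof}
(1) This follows from Lemmas \ref{lem:chain} and \ref{lem:loop}, since $|(-4)^r-1|=15,65,255,1025$ for $r=2,3,4,5$.

(2), (11) For $p\ge7$ the form $h_\lambda$ is smooth for $\lambda=0$, hence for general $\lambda$. For $p=5$ and $\lambda\ne0$, its only critical point is $(0:0:1)$, so it is smooth too. A singular point of $F_\pm$ therefore has $(x_1,x_2)\ne0$. It also has $(x_3,x_4)\ne0$, as otherwise $\pa_3,\pa_4$ give $\sigma=\pi=0$.

So $(x_1:x_2)$ is a multiple root of $(x_3\pm x_4)\sigma+c(x_3\mp x_4)\pi$, which must be proportional to $\pi$, $\sigma+2\pi$ or $\sigma-2\pi$. The group contains an element acting by $\diag(\omega,\omega^2)$ on $(x_3,x_4)$, and it permutes these three cases cyclically. We may thus assume $x_3\pm x_4=0$ and $\pi=0\ne\sigma$. For $F_-$ we get $\pa_3-\pa_4=2\sigma\ne0$. For $F_+$ we get $\pa_3-\pa_4=4\lambda x_3^3x_5$, so $x_5=0$, and then $\pa_5=\lambda x_3^4\ne0$.

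(3) For $p\ge5$ and $\lambda\ne0$, a critical point of $A_\epsilon$ has $x_1x_2\ne0$. Indeed, if $x_1=0$, then $\pa_4,\pa_3$ give $x_2x_3=x_2x_4=0$, and $\pa_2,\pa_1$ give $x_2=x_3=x_4=0$. The case $x_2=0$ is symmetric.

Now let $p\ge7$. Then $x_3x_4\ne0$, since otherwise $x_3=x_4=0$ and $L_2$ has a critical point. Put $\alpha=x_1^3$, $\beta=x_2^3$ and $r=\lambda x_3x_4/(4x_1x_2)$. The equations $\pa_3=\pa_4=0$ say that $x_3^4x_2=x_4^4x_1=-\lambda(\beta+\epsilon\alpha)x_3x_4/4$. Hence
$$\lambda^4(\beta+\epsilon\alpha)^2=256r^2\alpha\beta\ne0,$$
and the other two equations become
$$(4+11\epsilon r)\alpha+(1-r)\beta=0,\qquad(1-\epsilon r)\alpha+(4+11r)\beta=0.$$
This system is never zero, and its determinant is $15+45(1+\epsilon)r+120\epsilon r^2$. So there are finitely many possibilities for $r$ and $(\alpha:\beta)$, hence for $\lambda$.

(4) Put $\mu=1+\lambda$. Since $\pa_ie_j=e_{j-1}-x_i\pa_ie_{j-1}$, the coordinates of a critical point of $e_5+\lambda e_2e_3$ on $e_1=0$ are roots of one polynomial $t^4+\mu e_2t^2-\mu e_3t+{\rm const}$, whose roots have sum zero. We compare coefficients.
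\begin{itemize}
\item If the coordinates take four values, the repeated one is $0$, and $\mu=1$.
\item For $(a,a,b,b,c)$ put $s=a+b$ and $r=ab$. The fourth root is $s$. We get $r-3s^2=\mu(2r-3s^2)$ and $s(r+2s^2)=\mu s(2r+2s^2)$, so $\mu=1$ or $1/2$.
\item For $(a,a,a,b,c)$ put $r=bc$. The fourth root is $2a$. We get $r-7a^2=\mu(r-6a^2)$ and $a(6a^2-3r)=\mu a(8a^2-3r)$, so $\mu=1$ or $3/2$.
\item The points $(1,1,1,1,-4)$ and $(2,2,2,-3,-3)$ give $50\mu=51$ and $25\mu=13$.
\end{itemize}
So only finitely many $\lambda$ are excluded.

(5) The form $y^4z+\nu z^5$ is squarefree, so a singular point of $M$ has $(x_1,x_2)\ne0$. As in (2), we get $(y,z)\ne0$, and $y=0$ or $z=\pm2y$. Also $y\sigma+z\pi=0$, so $y^4z+\nu z^5=0$. This is impossible for $\nu\ne0,-1/16$. Lemma \ref{lem:chain} now applies to $M+u^4x_1$.

(6) Put $a=\lambda x_5x_1^2x_3^2$ and $b=\lambda x_5x_2^2x_4^2$. The equations $x_i\pa_i=0$ give
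$$m_1=m_3,\quad m_2=m_4,\quad a=b=m_1+m_2,\quad x_5^5=2a.$$
Let $\rho=x_1x_3/(x_2x_4)$, so that $\rho^3=(m_1/m_2)^2$. If $x_5=0$, Lemma \ref{lem:loop} gives $\rho^3=1$. Then $\rho=1$ and $\pa_5=2\lambda x_1^2x_3^2\ne0$. If $x_5\ne0$, then $a=b\ne0$, so $\rho=\pm1$. The identity $a^5b^5=\lambda^{10}x_5^{10}(m_1m_2m_3m_4)^2$ becomes $\lambda^{10}=(m_1+m_2)^8/(m_1m_2)^4$, which leaves finitely many $\lambda$.

(7) By Lemma \ref{lem:chain} we may omit $u^4y$, and at a critical point we may take $y=1$. The equations are $x_i^4=\lambda x_jx_l+1$ for $\{i,j,l\}=\{1,2,3\}$, and $\lambda x_1x_2x_3=x_1+x_2+x_3$. They imply $x_i^5=x_i+x_1+x_2+x_3$, a system with finitely many solutions. Some $x_jx_l$ is nonzero, so each solution determines $\lambda$.

(8) This follows from Lemmas \ref{lem:chain} and \ref{lem:loop} and the smoothness of $h_1$.

(9) Omit $u^4y$ by Lemma \ref{lem:chain}, and let $n$ be the monomial $y^2x_1x_2x_3$ or $x_1\cdots x_5$. At a singular point, $m_i=m_{i-1}+n$ along each loop. If there is a loop of length $3$, this gives $n=0$. For $L_5$ the form takes the value $n$, so again $n=0$. Hence the $m_i$ are constant along each loop.

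They all vanish. For the first form with $y=0$, and for the second form, we use the vanishing of the form itself, which equals $3m_1$ and $3m_1+2m_4$ respectively. In the remaining cases $n=0$ suffices. Now at least two of the $x_i$ vanish, so $dn=0$, and Lemma \ref{lem:loop} makes all $x_i$ zero. Then $y=0$ as well.

(10) We have $x_1\pa_1+x_2\pa_2=4x_5x_1^2x_2^2$. If $x_5\ne0$, Lemma \ref{lem:loop} gives $x_1=x_2=0$. Likewise $x_3=x_4=0$, and the form does not vanish there. If $x_5=0$, we may use the group to bring the point to $(t,t,t',t',0)$. There the form is $2(t+t')^5$, and $\pa_5=t^4+t'^4$. These have no common zero.

(12) Lemma \ref{lem:fifth} applies, by Lemma \ref{lem:loop}, the first part of (3), and the formula for $\pa_t\Phi$.

(13) By Lemma \ref{lem:chain} it suffices that $\Phi_0,\dots,\Phi_3$ are smooth. On $\sum x_t=0$ we have $\Phi=e_5-e_2e_3$. So $\Phi_0=x^5$ and $\Phi_1=x^5-xy^4$ are smooth. For the function $x+yt+t^2$ put $\Delta=y^2-4x$. Then $e_2=3$ and $e_3=-\Delta$, while $e_5=\Delta(\Delta^2-1)^2-(y^5-y)^2$. Hence in the chart $z=1$, with coordinates $\Delta,y$,
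$$\Phi_2=\Delta\big((\Delta^2-1)^2-2\big)-(y^5-y)^2.$$
The polynomial in $\Delta$ is squarefree, so $\Phi_2$ is smooth.

The critical points of $\Phi_3$ are the points of $\sum x_t=0$ where all $x_t^4$ are equal. Up to permutations and scalars they are $(1,1,1,1,1)$, $(1,1,1,-1,-2)$ and $(1,1,-1,2,2)$. There $\Phi$ takes the values $1$, $4$ and $3$.

(14) At a singular point $zu_1^2u_2^2=0$, as in (10). If $z=0$, then $\pa_x=-y^4$ vanishes. Constant functions are critical for $\Phi_2$, so $\pa_z=u_1^2u_2^2$. Thus $u_1u_2=0$ in all cases. Then $u_1=u_2=0$ by Lemma \ref{lem:loop}, and we have a singular point of $\Phi_2$.

(15) Since $\pa_x=-z^4$, it suffices that $b$ vanishes at no critical point of $a$. In the first row, all $y_i^4$ are equal at such a point. In the next two rows, the critical points are $x_1=x_2=0$ and the four zeros of $\pa_ya$ on $y=0$. In the last two rows, a critical point has $x_1=x_2=0$, or $y=0\ne x_1x_2$, or $x_1x_2=-y^2\ne0$. In each case $b\ne0$.
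\end{proof}

\section{Lifting group actions to characteristic zero}\label{s:lift}

{\it From now on, $F$ is smooth, $G$ is a subgroup of $\Aut(X)$, and $\widetilde G$ is its preimage in $\Aut(F)$.}

\begin{proposition}\label{pp:lift}
Suppose that a Sylow $p$-subgroup $P$ of $\widetilde G$ permutes a basis of $V$. Then $G\subset G_i$ for some $i$. This applies in particular if $p\nmid|G|$.
\end{proposition}

\begin{proof}
Such a $p$-permutation module is the reduction of a $\widetilde G$-lattice over the Witt ring $W(k)$ which again has a basis permuted by $P$ (see \cite[Section 3.11]{Be91}). The group $P$ then permutes the monomials, so $F$ lifts to a $P$-invariant form. Averaging over $\widetilde G/P$ gives a $\widetilde G$-invariant lift, which is smooth. The elements acting on the lattice as scalars are exactly those of $\mu_5(k)$. Descend to a finitely generated field, embed it in $\C$, and apply Theorem \ref{thm:OY}.
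\end{proof}

The next lemma adds multiplicities to the familiar restriction on eigenvalues in \cite{GL13}.

\begin{lemma}\label{lem:eigen}
Let $g\in\Aut(F)$ be diagonalizable, with eigenspaces $V_\lambda$. If $p\ne5$ or $\lambda\ne1$, then $\dim V_\lambda\le\dim V_{\lambda^{-4}}$. In particular $\dim V_{-1}\le2$ for $p$ odd.
\end{lemma}

\begin{proof}
Let $0\ne v\in V_\lambda$. Then $dF_v\ne0$; for $p=5$ this holds because $F(v)=0$. Moreover $dF_v$ vanishes on $V_\mu$ unless $\lambda^4\mu=1$. So $\dim V_{\lambda^{-4}}$ quartic forms have no common zero on $\P(V_\lambda)$.
\end{proof}

\section{Sylow $p$-subgroups in characteristic $p$}\label{s:sylow}

In this section $p$ is odd. For a unipotent element $1\ne g\in\Aut(F)$, put $N=N_g=g-1$ and $R(g)=\ker N\cap\im N$. We say that $g$ has \emph{type $m$} if it has one Jordan block of size $m+1\ge2$ and all its other blocks have size $1$. So $g$ has a type exactly when $\dim R(g)=1$. For $v\in\ker N$, the linear form $dF_v$ is invariant under $g$, hence vanishes on $\im N$.

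\begin{lemma}\label{lem:transv}
Let $0\ne v=Nw\in R(g)$. Then $dF_v$ vanishes on $\ker N+kw$. If $x$ is the coefficient of $v$ in a basis of $\ker N$, then $F|_{\ker N}$ involves $x$ only through $x^p$.
\end{lemma}

\begin{proof}
On $\ker N+kw$, the element $g$ acts by $x\mapsto x+y$, where $y$ is the coefficient of $w$. So $F$ restricts to a polynomial in $x^p-xy^{p-1}$ and the other coordinates. No monomial in it has degree $4$ in $x$, and $x^5$ can occur only if $p=5$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $p\ge5$, and let $\varphi\colon W\to W'$ be a $g$-equivariant homogeneous map of degree $4$ between linear representations. Let $v=Nw\in W$ with $Nv=0$. Then $\varphi(v)\in N^4W'$. If $p\ge7$ and $w=Nw'$, then $\varphi(v)\in N^5W'$.
\end{lemma}

\begin{proof}
The fourth difference in $j$ of $g^j\varphi(w)=\varphi(w+jv)$ gives $N^4\varphi(w)=24\varphi(v)$. Let $B$ be the symmetric $4$-linear map with $B(u,u,u,u)=\varphi(u)$. Since $g^jw'=w'+jw+\binom j2v$, the fifth difference of $g^jB(w,w,w,w')$ gives $N^5B(w,w,w,w')=60\varphi(v)$.
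\end{proof}

\begin{proposition}\label{pp:seven}
If $p\ge7$, then $p\nmid|\Aut(F)|$.
\end{proposition}

\begin{proof}
Let $g$ have order $p$, and let $0\ne v\in R(g)$. Apply Lemma \ref{lem:diff} to $dF\colon V\to V^*$. As $dF_v\ne0$, we get $N^4\ne0$, so $g$ has type $4$. Then $v\in\im N^2$, and $dF_v\in N^5V^*=0$, a contradiction.
\end{proof}

\begin{proposition}\label{pp:syl3}
If $p=3$, every nontrivial unipotent element of $\Aut(F)$ has type $2$, and $9\nmid|\Aut(F)|$.
\end{proposition}

\begin{proof}
Let $g$ have order $3$. Type $1$ is excluded by Lemma \ref{lem:transv}. Suppose that $\dim R(g)=2$. Identify $\ker N^2/\ker N$ with $R(g)$ by means of $N$. By Lemma \ref{lem:transv}, for $v\in R(g)$ the form $dF_v$ induces a linear form on $R(g)$ which kills $v$.

If $N^2=0$, it follows that $dF_v=C(v)\,(v\wedge\cdot)$ for a binary cubic $C$. If the blocks have sizes $3$ and $2$, the induced form also kills the line $N^2V$. It then vanishes for general $v$, hence for all $v$. So $dF_v$ is a binary quartic in $v$ times an equation of the hyperplane $\ker N^2$. In both cases $F$ has a critical point. Thus $g$ has type $2$.

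The cube of an element of order $9$ would satisfy $N^2=0$, so there is no such element. It remains to exclude $\langle g,h\rangle\cong C_3^2$.

Choose coordinates in which $g$ acts by $x\mapsto x+y$, $y\mapsto y+z$, and let $v,w$ be the basis vectors belonging to $x,y$. By Lemma \ref{lem:transv}, $x^4z\in F$ and $x^5,x^4y\notin F$. The coefficient of $x^3yz$ in $F\circ g-F$ now shows that $x^3y^2\in F$. So the restriction of $F$ to $\im N_g=\langle v,w\rangle$ depends on $x$. Having degree at most $5$ in $x$, it cannot be invariant under nine translations of $x$. After multiplying $h$ by a power of $g$, we may therefore assume that $h$ is trivial on $\im N_g$.

Then $N_gN_h=0$ and $N_{gh}=N_g+N_h$. Write $\im N_h=\langle v',w'\rangle$ with $N_hw'=v'$. Both $v$ and $v'$ lie in the line $R(gh)$. So $\langle g,h\rangle$ acts on $\langle v,w,w'\rangle$ by nine translations of $x$, and $F$ is independent of $x$ there. This is a contradiction.
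\end{proof}

\begin{lemma}\label{lem:type}
If $p=5$, every unipotent $g\ne1$ in $\Aut(F)$ has a type, and $F(v)\ne0$ for $0\ne v\in R(g)$. If the type is not $4$, then $[v]$ is critical.
\end{lemma}

\begin{proof}
If $N^4=0$, all points of $\P(R(g))$ are critical by Lemma \ref{lem:diff}, and the claims follow. Otherwise $g$ permutes a basis cyclically, and we may take $v=(1,\dots,1)$. All orbits of quintic monomials have length $5$, except that of $x_1\cdots x_5$. So $F(v)$ and all $\pa_iF(v)$ equal the coefficient of this monomial. By smoothness it is nonzero.
\end{proof}

\begin{lemma}\label{lem:one}
Let $p=5$, and let $g\in\Aut(F)$ have type $1$, with $R(g)=kv$. Then $[v]$ is the only critical point of $F$, and $\langle g\rangle$ contains every element of order $5$ in $\Aut(F)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:type} we may write $F=x^5-xz^4+A(y_1,y_2,y_3,z)$, with $g\colon x\mapsto x+z$. The critical locus lies in $z=0$ and is a cone with vertex $[v]$. Being finite, it equals $\{[v]\}$. So an element $h$ of order $5$ fixes $v$ and $\pa_xF=-z^4$, hence $z$. Put $W=V/kv$ and $Y=\{z=0\}\subset W$. Then $dF$ induces an $h$-equivariant map $\varphi\colon Y\to W^*$ which vanishes only at $0$.

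As $\dim W=4$, Lemma \ref{lem:diff} shows that $h$ is trivial on $Y$. Suppose it is not trivial on $W$. We may assume that $N_hW$ is the $y_1$-axis. The values of $\varphi$ are $h$-invariant, so $\pa_1A=0$ on $Y$. Euler's formula then gives $\pa_2A=y_3C$ and $\pa_3A=-y_2C$ on $Y$, for a cubic $C$. A common zero of $C$ and $\pa_zA$ in $\P(Y)$ is a zero of $\varphi$, a contradiction. Hence $h$ has the form $x\mapsto x+\ell(y,z)$. Now $\ell^5=\ell z^4$, so $\ell\in\F_5z$.
\end{proof}

\begin{proposition}\label{pp:syl5}
If $p=5$, then $25\nmid|\Aut(F)|$.
\end{proposition}

\begin{proof}
Since $N^5=0$, there is no element of order $25$. Suppose that $P=\langle g,h\rangle\cong C_5^2$, and let $V_1\subset V_2\subset\cdots$ be the socle series of the $P$-module $V$. The map $f\mapsto N_f|_{V_2}$ is additive on $P$. For $f\ne1$ we have $N_fV_2\subset R(f)$, so these maps have rank at most $1$.

Suppose this map is injective. Then $N_g|_{V_2}$ and $N_h|_{V_2}$ have the same image or the same kernel. If they have the same image $kv$, then $F|_{V_2}$ is invariant under $25$ translations along $v$. Hence $F(v)=0$, contrary to Lemma \ref{lem:type}. Otherwise the lines $R(f)$ give six collinear points of $\P(V_1)$. As $\dim V_1\ge2$, no $f$ has type $4$, so the six points are critical. Then $dF$, which has degree $4$, vanishes on a line. This is impossible too.

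So some $f\ne1$ is trivial on $V_2$. As $P$ is abelian, $N_fV_{j+2}\subset V_j$ for all $j$. If $N_f^2\ne0$, then $V\ne V_4$, so $V$ is uniserial. The submodule $N_fV$ does not lie in $V_2$, hence contains it, and $V_2\subset R(f)$. This contradicts Lemma \ref{lem:type}. So $f$ has type $1$, which contradicts Lemma \ref{lem:one}.
\end{proof}

\section{The case $p=3$}\label{s:three}

{\it In this section $p=3$.}

\begin{lemma}\label{lem:85}
Neither $C_{85}$ nor $\SL(2,3)$ is a subgroup of $\Aut(X)$.
\end{lemma}

\begin{proof}
The preimage of $C_{85}$ in $\Aut(F)$ is abelian, hence diagonal. By Lemma \ref{lem:eigen}, an element of order $17$ in it is $\diag(\zeta,\zeta^{-4},\zeta^{-1},\zeta^4,1)$. Smoothness at the coordinate points forces $x_5^5$ and the four monomials of $L_4$ to occur in $F$. A nonscalar diagonal element of order $5$ is then $\diag(\xi,\xi,\xi,\xi,\xi')$ with $\xi\ne\xi'$. So no other monomial of $F$ involves $x_5$. The only invariant quintic monomials in $x_1,\dots,x_4$ are those of $L_4$. After rescaling, $F=L_4+x_5^5$, which is singular at $(1:-1:1:-1:0)$.

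A subgroup $\SL(2,3)$ lifts to $\Aut(F)$, since its order is prime to $5$. The $(-1)$-eigenspace of its central involution is a direct summand of $V$, of dimension $1$ or $2$ by Lemma \ref{lem:eigen}. The elements of order $3$ have type $2$, so they act trivially on this summand. But they generate $\SL(2,3)$.
\end{proof}

\begin{lemma}\label{lem:normal3}
If $G$ has a normal subgroup of order $3$, then $G$ embeds in $S_3\ti(C_5\wr C_2)$, $S_3\ti C_{20}$ or $S_3\ti C_8$.
\end{lemma}

\begin{proof}
Let $P=\langle g\rangle$ be the normal Sylow $3$-subgroup of $\widetilde G$. Write $R(g)=kv$ and $N^2=z(\cdot)v$. By Lemma \ref{lem:transv}, $dF_v$ is a nonzero multiple of $z$. Every $h\in\widetilde G$ commutes with $N^2$, so $hv=\psi v$ implies $z\circ h=\psi z$. The invariance of $F$ then gives $\psi^5=1$. Thus $G$ is isomorphic to the stabilizer of $v$ in $\widetilde G$, which we write as $P\rt H$.

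Let $U$ be an $H$-stable complement of $kv$ in $\ker N$, and let $H_U$ be the image of $H$ in $\GL(U)$. An element of $H$ which centralizes $g$ and is trivial on $U$ is unipotent, hence trivial. So $G\subset S_3\ti H_U$.

By Lemma \ref{lem:transv}, $F|_{\ker N}=a(u_1,u_2)+x^3q(u_1,u_2)$, where $a$ and $q$ are $H_U$-invariant. On $\ker N$, the form $dF$ factors through the three-dimensional space $V/\im N$. Its components are $\pa_1(a+x^3q)$, $\pa_2(a+x^3q)$ and one more quartic. Hence the first two have only finitely many common zeros in $\P(\ker N)$. In particular $a\ne0$.

If $q=0$, then $a$ is squarefree. The image of $H_U$ in $\PGL(U)$ is cyclic or dihedral and permutes five points, and the kernel lies in $\mu_5$. If the image has an element of order $5$, then $a=u_1^5+u_2^5$ in suitable coordinates, and $H_U\subset C_5\wr C_2$. Otherwise the image is a $2$-group, so it fixes one of the five points. It is then cyclic of order at most $4$, and $H_U\subset C_{20}$.

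If $q=u_1u_2$, then $H_U$ is monomial, with diagonal elements $\diag(t,t^{-1})$. Any monomial of $a$ gives $t^5=1$, so $H_U\subset D_{10}$.

If $q=u_2^2$, we may take $H_U$ diagonal, acting on $u_2$ by signs. The line $u_2=0$ does not consist of common zeros, so $u_1^5\in a$ or $u_1^4u_2\in a$. Hence $H_U\subset C_{10}$ or $H_U\subset C_8$.
\end{proof}

\begin{theorem}\label{thm:three}
The group $G$ embeds in one of the groups of Theorem \ref{thm:main} (ii).
\end{theorem}

\begin{proof}
An element of type $2$ permutes a basis. So Propositions \ref{pp:syl3} and \ref{pp:lift} give $G\subset G_i$, and we may assume $i\notin I$.

Suppose $3\nmid|G|$. Then $G$ lies in a Hall subgroup of $G_i$ of order prime to $3$. For $i=5,8,10,14,16,18$ this subgroup embeds in $G_2,G_3,G_6,G_3,G_{12},G_3$, respectively. For $i=17,19,20$ it embeds in $C_5\ti E$. For $i=13$ it is $C_5\ti(C_{17}\rt C_4)$, and Lemma \ref{lem:85} gives $G\subset C_{20}$ or $G\subset C_{17}\rt C_4$.

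Suppose the Sylow $3$-subgroups of $G$ have order $3$. If there is only one, apply Lemma \ref{lem:normal3}; its first two groups embed in $G_1$ and $G_2$. If there are several, then $i=5,16,17$ or $18$, since the other $G_i$ with $i\notin I$ have a normal Sylow $3$-subgroup. For $i=17,18$, two Sylow $3$-subgroups generate $\SL(2,3)$, contrary to Lemma \ref{lem:85}. For $i=5,16$, the group $G$ meets the normal subgroup $C_3$ of the direct factor $S_3$ trivially. So $G\subset G_5/C_3\subset G_2$ or $G\subset G_{16}/C_3\subset G_{12}$.
\end{proof}

\section{The case $p=5$}\label{s:five}

{\it In this section $p=5$, so that $G\subset\Aut(F)$.}

\subsection{Reduction to a normal Sylow subgroup}

\begin{lemma}\label{lem:tame}
If $5\nmid|G|$, then $G$ embeds in one of the groups of Theorem \ref{thm:main} (iii). Moreover:

(a) $G$ is solvable, and $|G|$ divides $2^8\cdot3^2\cdot13\cdot17\cdot41$;

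(b) every $2$-subgroup of $G$ is generated by three elements, and $G$ has no subgroup $C_2^2\ti C_r$ with $r$ prime.
\end{lemma}

\begin{proof}
By Proposition \ref{pp:lift}, $G$ embeds in $S_5$ or in some $H_i$. The $H_i$ not named in the theorem are covered by
$$H_2,H_8\subset H_{10},\quad H_3=C_4\wr C_2,\quad H_4\subset H_6,\quad H_5\subset H_{14},$$
$$H_7,H_{11}\subset K_1,\quad H_9\subset H_{12},\quad H_{15}=C_{41},\quad H_{22}\subset K_2.$$
Statements (a) and (b) are read off from these groups. Note that each of their $2$-subgroups has an abelian subgroup of rank at most $2$ and index at most $2$.
\end{proof}

From now on let $P=\langle g\rangle\cong C_5$ be a Sylow subgroup of $G$, and let $m$ be the type of $g$.

\begin{proposition}\label{pp:nonnormal}
If $m=4$, or if $P$ is not normal, then $G\subset S_5$ or $G\cong C_{41}\rt C_5$.
\end{proposition}

\begin{proof}
Let $m=4$. A matrix commuting with $g$ is a scalar times a unipotent matrix, so $C_G(P)=P$. If $P$ is normal, then $G\subset C_5\rt C_4\subset S_5$. Otherwise Proposition \ref{pp:lift} gives $G\subset G_i$ with $i=1,15$ or $21$, as the other $G_i$ have a normal Sylow $5$-subgroup. The group $G$ meets $O_5(G_i)$ trivially, and the claim follows.

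Now let $m<4$ and let $P$ be non-normal. By Lemma \ref{lem:one}, $m\ne1$. We have $O_{41}(G)=1$. Otherwise its generator has five distinct eigenvalues by Lemma \ref{lem:eigen}; then $g$ permutes the eigenlines cyclically, and $m=4$. By Lemma \ref{lem:tame}, the groups $O_r(G)$ with $r=2,3,13,17$ have no automorphism of order $5$. So $P$ centralizes the Fitting subgroup, whose order is prime to $5$. The generalized Fitting subgroup contains its centralizer, so $G$ has a quasisimple subnormal subgroup $\Lambda$. By Lemma \ref{lem:tame} (a), $5$ divides $|\Lambda|$. Hence $\Lambda$ is unique, normal, and generated by the conjugates of $g$.

Suppose $\Lambda$ has a central involution. Its $(-1)$-eigenspace is a direct summand of dimension at most $2$ on which $g$ is nontrivial. This gives $m=1$, which is excluded. So the centre of $\Lambda$ has odd order, and the simple quotient has no subgroup $C_2^3$.

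By \cite{ABG73} and the Brauer--Suzuki theorem, a nonabelian simple group with no subgroup $C_2^3$ is $\PSL(2,q)$, $\PSL(3,q)$ or ${\rm PSU}(3,q)$ with $q$ odd, or one of ${\rm PSU}(3,4)$, $A_7$, $M_{11}$. Here its order is $5$ times a divisor of $2^8\cdot3^2\cdot13\cdot17\cdot41$, which leaves $A_5$ and $A_6$. As $27\nmid|\Lambda|$, the group $\Lambda$ itself is $A_5$ or $A_6$.

The irreducible representations of $A_6$ in characteristic $5$ have degrees $1,5,5,8,10$, and those of degree $5$ are projective \cite{JLPW95}. So $\Lambda=A_6$ would give $m=4$. Thus $\Lambda=A_5$. Its centralizer in $G$ has order prime to $5$ and commutes with $C_2^2\subset\Lambda$. It is trivial by Lemma \ref{lem:tame} (b), so $G\subset\Aut(A_5)=S_5$.
\end{proof}

\subsection{Restriction to the fixed space}

It remains to treat $G=P\rt H$ with $m\le3$. Define $\beta\colon H\to\F_5^*$ by $hgh^{-1}=g^{\beta(h)}$, and write $R(g)=kv$. Since $F(v)\ne0$, the group $H$ fixes $v$. Choose an $H$-stable complement $U$ of $kv$ in $\ker N$, and an $H$-eigenvector $w$ with $N^mw=v$. Then
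$$V=\im N\oplus U\oplus kw,\qquad\dim U=4-m,\qquad hw=\beta(h)^{-m}w.$$
The last equality follows from $hN^mh^{-1}=\beta(h)^mN^m$. An element $h\in H$ is determined by $\beta(h)$ and $h|_U$. Put $a=F|_U$, and put $b(y)=dF_y(w)$ for $y\in\ker N$. Then $a\circ h=a$ and $b\circ h=\beta(h)^mb$.

\begin{lemma}\label{lem:fixed}
(a) The form $a$ has finitely many critical points in $\P(U)$.

(b) If $[u]$ is critical for $a$ and $hu=\chi u$ with $h\in H$, then $\chi^4=\beta(h)^m$.

(c) If $m=1$, then $b$ vanishes at no critical point of $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transv}, $F(xv+u)=F(v)x^5+a(u)$. So a point $[xv+u]$ is critical for $F$ if and only if $da_u=0$ and $b(xv+u)=0$. As $F$ has finitely many critical points, (a) follows, and $b$ is not identically zero on $\langle v,u\rangle$ in (b). This proves (b) when $\chi=1$. If $\chi\ne1$, then $F(u)=0$, so $b(u)\ne0$, and (b) follows again. Finally, (c) follows from Lemma \ref{lem:one}.
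\end{proof}

\begin{proposition}\label{pp:m23}
If $m=3$, then $G\subset K_3$. If $m=2$, then $G\subset K_2$ or $G\subset S_3\ti D_{10}$.
\end{proposition}

\begin{proof}
For $m=3$, the point $\P(U)$ is critical for $a$, and Lemma \ref{lem:fixed} (b) is the defining relation of $K_3$ with $\tau=\chi^{-1}$.

Let $m=2$. Euler's formula gives $da=C\cdot(u_1du_2-u_2du_1)$ with a cubic $C\ne0$, which determines $a$ modulo fifth powers. According to the multiplicities of the roots of $C$, we may assume that $a$ is $L_2$, $u_1^3u_2^2$ or $u_1^4u_2$ modulo fifth powers.

In the first case, the stabilizer of $da$ in $\GL(U)$ acts faithfully on the three critical points. It is therefore the group $S_3$ generated by $\diag(\omega,\omega^2)$ and $u_1\leftrightarrow u_2$. For every $h\in H$, the element $h^3$ fixes a critical vector. So $\beta^2=1$ by Lemma \ref{lem:fixed} (b), and $G\subset S_3\ti D_{10}$.

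In the other two cases we may take $H$ diagonal on $U$, with characters $\chi_1,\chi_2$. For $u_1^3u_2^2$ we get $\chi_1^3\chi_2^2=1$ and $\chi_1^4=\chi_2^4=\beta^2$. So $\beta^2=1$, and $G\subset C_4\ti D_{10}\subset K_2$. For $u_1^4u_2$ we get $\chi_2=\chi_1^{-4}$ and $\chi_2^4=\beta^2$. So $\chi_1^{16}=\beta^2$, and $G\subset K_2$.
\end{proof}

\subsection{Elements of type one}

Let $m=1$. Now $da$ is a section of $\Omega^1_{\P^2}(5)$ with finitely many zeros, so its zero scheme has length $c_2=13$. By Lemma \ref{lem:fixed} (c), $b|_U\ne0$. Hence $h|_U$ determines $\beta(h)$, and $H$ acts faithfully on $U$. We call a monomial of $a$ \emph{essential} if it is not a fifth power.

\begin{proposition}\label{pp:m1odd}
If $H$ is not a $2$-group, then $\beta=1$ and $H$ embeds in $D_{12}$, $C_3\rt C_4$ or $S_4$.
\end{proposition}

\begin{proof}
An element of odd prime order fixes $v$ and $w$. By Lemma \ref{lem:eigen}, it acts on $U$ as $\diag(\omega,\omega^2,1)$, or as $\diag(\zeta,\zeta^{-4},\zeta^3)$ with $\zeta$ of order $13$. The latter has no invariant quartic monomial, which contradicts $b|_U\ne0$. So $H$ is a $\{2,3\}$-group.

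Let $s=\diag(\omega,\omega^2,1)$, in coordinates $u_1,u_2,y$, be central in a Sylow $3$-subgroup. By Lemma \ref{lem:fixed} (b), the first two coordinate points are not critical. So $u_1^4u_2$ and $u_2^4u_1$ occur in $a$, and we may assume $a|_{y=0}=L_2$. It follows that an element commuting with $s$ acts on $u_1,u_2$ as a power of $s$. In particular $\langle s\rangle$ is a Sylow subgroup.

Suppose $\langle s\rangle$ is normal. Then $H$ acts on $u_1,u_2$ through $S_3$, and on $y$ through a character $\chi$ of $2$-power order. Some essential monomial involves $y$, for otherwise the critical locus contains lines. The possible ones are $yu_1^2u_2^2$, $y^2u_i^3$ and $y^3u_1u_2$. Hence $\chi^2$ is trivial or is the sign character of $S_3$, and $H\subset D_{12}$ or $H\subset C_3\rt C_4$. The point $u_1=u_2=0$ is critical, so $\beta=\chi^4=1$.

Suppose $\langle s\rangle$ is not normal. As $H$ is solvable and $O_3(H)=1$, the $2$-group $[O_2(H),s]$ is nontrivial. If $U$ is reducible, this group lies in $\SL(2,k)\ti1$ for a suitable decomposition of $U$. It then contains the central element $\diag(-1,-1,1)$, which cannot act on $u_1,u_2$ as a power of $s$. So $U$ is irreducible.

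The group $H$ contains no nontrivial scalar. By Clifford's theorem, $O_2(H)$ acts by three distinct characters, and $H$ is monomial in the corresponding coordinates $y_1,y_2,y_3$. The elements of order at most $2$ in $O_2(H)$ form a nontrivial $s$-stable subgroup of $\{\pm1\}^3$ not containing $-1$. It must be the subgroup of determinant $1$. After rescaling, we get $a=y_1y_2y_3(y_1^2+y_2^2+y_3^2)$. The monomial matrices preserving this form have entries $\pm1$ and form a group $S_4$. The coordinate points are critical, so the $y_i^4$ occur in $b$. Their coefficients are equal because $b$ is $s$-invariant. Hence $\beta=1$.
\end{proof}

\begin{proposition}\label{pp:m1two}
If $H$ is a $2$-group, then $G$ embeds in $K_1$, $C_5\ti E$ or $C_5\ti(C_4\wr C_2)$.
\end{proposition}

\begin{proof}
As $13$ is odd, $H$ fixes a critical point of $a$.

\emph{Case 1: $H$ is abelian.} Choose an eigenbasis $e_1,e_2,e_3$ of $U$, with $[e_3]$ critical. Let $\chi_i$ be the characters and $y_i$ the coordinates. If $[e_i]$ is critical, then $\chi_i^4=\beta$. If not, then $y_i^4y_j\in a$ for some $j\ne i$, so $\chi_j=\chi_i^{-4}$; we write $i\to j$. We show that either $G\subset K_1$, or $\beta=1$ and $H$ embeds in $C_{16}$, $C_8\ti C_2$ or $C_4^2$. This suffices, since $C_5\ti C_{16}\subset K_1$.

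(a) All $[e_i]$ are critical. An essential monomial gives $\beta^5=1$, so $\beta=1$. It has an odd exponent, so one $\chi_i$ is determined by the others. Hence $H\subset C_4^2$.

(b) Exactly two are critical, say $[e_2]$ and $[e_3]$, with $1\to3$. The line $y_1=0$ is not critical, so some essential monomial has degree at most $1$ in $y_1$. If this degree is $1$, then $\chi_1^4=1$. So $\chi_3=\beta=1$ and $H\subset C_4^2$. Otherwise the monomial is $y_2^3y_3^2$ or $y_2^2y_3^3$, and $\beta=1$. In the first case $\chi_2=\chi_3^2$, and $H\subset C_{16}$. In the second case $\chi_1^4=\chi_2^2$, and $H\subset C_8\ti C_2$.

(c) Only $[e_3]$ is critical. Up to exchanging $1$ and $2$, there are three possibilities. If $1\to2\to3$, then $\beta=\chi_1^{64}$ and $G\subset K_1$. If $1\to2\to1$, then $\chi_1=\chi_2=1$. Some essential monomial involves $y_3$, so $\beta=\chi_3^4=1$ and $H\subset C_4$.

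Finally let $1\to3$ and $2\to3$. Then $\delta=\chi_2/\chi_1$ satisfies $\delta^4=1$, and $\beta=\chi_1^{-16}$. If some essential monomial involves only $y_1,y_2$, then $\chi_1^4=1$, so $\beta=1$ and $H\subset C_4^2$. Otherwise $a$ has a critical point on $y_3=0$, so $b$ contains a monomial $y_1^{4-j}y_2^j$. Then $\chi_1^4\delta^j=\chi_1^{-16}$, which gives $\beta=1$ and $\chi_1^4\delta^j=1$. Thus $H\subset C_{16}$ for $j$ odd, $H\subset C_8\ti C_2$ for $j=2$, and $H\subset C_4^2$ for $j=0,4$.

\emph{Case 2: $H$ is not abelian.} Write $U=U'\oplus ke_3$, with $U'$ irreducible and coordinates $x_1,x_2,y$. Let $\chi$ be the character of $e_3$. The point $[e_3]$ is the only fixed point, so it is critical and $\beta=\chi^4$. The commutator subgroup contains $\diag(-1,-1,1)$, so $a$ is odd in $y$.

Let $a_4$ be the coefficient of $y$ in $a$, and let $b_4=b|_{U'}$. The critical points on $y=0$ are the roots of $a_4$. By Lemma \ref{lem:fixed}, $a_4$ and $b_4$ are nonzero and coprime. Their characters are $\chi^{-1}$ and $\chi^4$. So $\chi^5$, and hence $\chi$, factors through the image of $H$ in $\PGL(U')$, which is dihedral. Therefore $\chi^2=1$ and $\beta=1$. Moreover $H$ is faithful on $U'$, since $h|_{U'}$ determines $\chi(h)$.

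Choose $x_1,x_2$ so that $H$ is monomial; some element interchanges the axes. If $x_1^4\in b_4$, then after rescaling $H$ fixes $\sigma$, and $H\subset C_4\wr C_2$. Otherwise $x_1x_2$ divides $b_4$, so $x_1^4,x_2^4\in a_4$. If now $\pi\in b_4$, then $H\subset E$ after rescaling. In the remaining case we may assume $b_4=x_1^3x_2+x_1x_2^3$. Then $H$ is also monomial in the coordinates $x_1\pm x_2$. In these coordinates $b_4$ contains fourth powers, so again $H\subset C_4\wr C_2$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

By Proposition \ref{pp:smooth}, all groups in Theorem \ref{thm:main} act faithfully on smooth quintic threefolds. Conversely, let $G\subset\Aut(X)$.

If $p\ge7$, Propositions \ref{pp:seven} and \ref{pp:lift} show that $G$ is a subgroup of some $G_i$ and that $p\nmid|G|$. The prime $p$ divides $|G_i|$ only for $p=13$ and $i=9,12,16$, for $p=17$ and $i=13$, and for $p=41$ and $i=15$. In these five cases a Hall subgroup of order prime to $p$ embeds in $G_1,G_2,G_5,G_{19},G_1$, respectively.

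If $p=3$, apply Theorem \ref{thm:three}. If $p=5$, apply Proposition \ref{pp:syl5}, Lemma \ref{lem:tame} and Propositions \ref{pp:nonnormal}, \ref{pp:m23}, \ref{pp:m1odd} and \ref{pp:m1two}.

It remains to see that the lists are irredundant. The $G_i$ are maximal by Theorem \ref{thm:OY}, which settles (i). In (ii), the three other groups are proper subgroups of $G_{17}$, $G_{13}$ and $G_{10}$. They are the only groups on that list which contain $E$, have order divisible by $17$, and have order divisible by $48$, respectively.

In (iii), the orders and the Sylow $2$-subgroups exclude all embeddings except three kinds.
\begin{itemize}
\item $K_3$ does not embed in $K_1$ or $K_2$. The elements acting on $C_5$ with order $4$ have order $16$, $256$ and $32$ in these three groups.
\item $H_{19}$ and $H_{20}$ have a normal subgroup $C_{12}$ and a centre of order $2$. The groups $H_{14}$, $S_5$ and $C_5\ti S_4$ have no element of order $12$. In $H_{17}$ and $H_{18}$, the normalizer of $C_3$ has order $24$ and a central element of order $4$.
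\item The five groups of order $60$ or $120$ are pairwise non-isomorphic. The only subgroups of order $60$ in $S_5$ and $C_5\ti S_4$ are $A_5$ and $C_5\ti A_4$.
\end{itemize}
This proves Theorem \ref{thm:main}.

For Corollary \ref{cor}, the largest groups are $G_1$ and $K_1$. The last eight groups in (iii) embed in $G_1,G_{15},G_1,G_{21},G_{17},G_3,G_{21},G_{19}$, respectively. Each $K_m$ has an element of order at least $16$ which acts on $C_5$ with order $4$. The $G_i$ with elements of orders $5$ and $16$ are $G_4,G_6,G_7,G_{10}$, and each acts on its normal Sylow $5$-subgroup through a group of order at most $2$. So no $K_m$ embeds in any $G_i$. \qed

\section{Characteristic two}

For $p=2$ the Fermat quintic is the Hermitian hypersurface of $\F_{16}/\F_4$. As is well known, the unitary group $\PGU(5,4)$ acts on it.

\begin{theorem}\label{thm:two}
Let $p=2$ and $G\subset\Aut(X)$. Then $G/O_2(G)$ embeds in $\PGU(5,4)$. If $O_2(G)\ne1$, then $G$ preserves a point or a line of $X$. In particular, a finite group with no nontrivial normal $2$-subgroup acts faithfully on a smooth quintic threefold over $k$ if and only if it embeds in $\PGU(5,4)$.
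\end{theorem}

\begin{proof}
The map $\lambda\mapsto\lambda^{-4}$ permutes the roots of unity of odd order. So Lemma \ref{lem:eigen} holds with equality for every element of odd order in $\widetilde G$. Let $W$ be the semisimplification of the $\widetilde G$-module $V$. Its twist by the fourth-power Frobenius map has the same Brauer character as $W^*$, so the two are isomorphic. Hence $\widetilde G$ preserves a form $\sum a_{ij}x_i^4x_j$ on $W$ with $\det(a_{ij})\ne0$. By Lang's theorem \cite{La56} we may assume that $(a_{ij})$ is the identity matrix, and its stabilizer is ${\rm GU}(5,4)$. The kernel of $\widetilde G\to\PGL(W)$ is $\mu_5\ti Q$, where $Q=O_2(\widetilde G)\cong O_2(G)$. This proves the first claim.

If $Q\ne1$, then $R=V^Q\cap[V,Q]$ is nonzero and $\widetilde G$-stable. For $v\in R$ the form $dF_v$ is $Q$-invariant, so it vanishes on $[V,Q]$. Hence $F(v)=dF_v(v)=0$, and $\P(R)\subset X$. A smooth quintic threefold contains no plane, so $\P(R)$ is a point or a line.
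\end{proof}

We do not know whether $G$ itself always embeds in $\PGU(5,4)$. An affirmative answer would complete the classification in all characteristics.

\end{document}
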